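# A short proof of real completeness for infinitary Abelian and Łukasiewicz unbound logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cintula, Jankovec and Noguera proved that Abelian logic with the disjunctive Archimedean rule is strongly complete for the real numbers. They proved the same for Łukasiewicz unbound logic and related pointed logics. Their proof rests on the theory of strong disjunctions, a Lindenbaum lemma for infinitary logics, and Hölder's theorem. We give a short, self-contained proof that uses none of these. The Archimedean rule yields a sublinear functional that preserves joins, and repeated differentiation turns this functional into a countermodel. The proof needs only the plain Archimedean rule, which answers a question of the same authors.

## 1. Introduction

### The theorem

Formulas of Abelian logic $\mathrm{Ab}$ [5, 13] are built from countably many variables using $\to,\&,\vee,\wedge,\mathsf t$. Its calculus is recalled in the Appendix. The logic $\mathrm{pAb}$ is the same calculus in the language with one more constant, $\mathsf f$. We write $-\varphi$ for $\varphi\to\mathsf t$, and $n\varphi$ for $\varphi\&\cdots\&\varphi$ with $n$ factors, where $0\varphi=\mathsf t$.

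A *real evaluation* is a map $e$ from formulas to $\mathbb R$ that interprets $\vee,\wedge$ as $\max,\min$ and satisfies
$$e(\varphi\to\psi)=e(\psi)-e(\varphi),\qquad e(\varphi\&\psi)=e(\varphi)+e(\psi),\qquad e(\mathsf t)=0 .$$
It *satisfies* $\varphi$ if $e(\varphi)\ge0$. Consider two infinitary rules:
$$\frac{\{\psi\to n\varphi: n\ge0\}}{\varphi}\ (\mathrm{Arch})\qquad\qquad
\frac{\{(\psi\to n\varphi)\vee\chi: n\ge0\}}{\varphi\vee\chi}\ (\mathrm{Arch}^\vee).$$
In any calculus, $\Gamma\vdash\varphi$ means that $\varphi$ lies in the least set that contains $\Gamma$ and the axioms and is closed under the rules.

For each nonempty $S\subseteq\{-1,0,1\}$, let $\mathrm L_S$ be the following extension of $\mathrm{pAb}$.

| $\theta$ | adding the axiom $\theta$ gives $\mathrm L_S$ for | adding the rule "from $\theta\vee\varphi$ infer $\varphi$" gives $\mathrm L_S$ for |
|---|---|---|
| $\mathsf t$ | $S=\{-1,0,1\}$ | (not used) |
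| $\mathsf f$ | $S=\{0,1\}$ | $S=\{-1\}$ |
| $-\mathsf f$ | $S=\{-1,0\}$ | $S=\{1\}$ |
| $\mathsf f\wedge-\mathsf f$ | $S=\{0\}$ | $S=\{-1,1\}$ |

The logic $\mathrm L_{\{-1\}}$ is Łukasiewicz unbound logic $\mathrm{Lu}$. Its infinitary version is $\mathrm{Lu}_\infty=\mathrm{Lu}+\mathrm{Arch}^\vee$.

**Theorem 1.** *Let $\rho$ be either $\mathrm{Arch}$ or $\mathrm{Arch}^\vee$, and let $\Gamma\cup\{\varphi\}$ be any set of formulas of the relevant language.*

*(a) $\Gamma\vdash\varphi$ in $\mathrm{Ab}+\rho$ if and only if every real evaluation satisfying $\Gamma$ satisfies $\varphi$.*

*(b) $\Gamma\vdash\varphi$ in $\mathrm L_S+\rho$ if and only if every real evaluation with $e(\mathsf f)\in S$ that satisfies $\Gamma$ satisfies $\varphi$.*

### Previous work

For $\rho=\mathrm{Arch}^\vee$, this is the main axiomatization result of Cintula, Jankovec and Noguera [6, Theorems 3.4, 5.7, 5.10]. After their Theorem 3.4 they leave open whether $\mathrm{Arch}$ suffices. Their proof, the only one I know of in the literature, has four ingredients:

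1. the validity of the disjunctive forms of modus ponens and adjunction;
2. a characterization of strong disjunctions [7, Theorem 5.2.6];
3. the Lindenbaum lemma for countably axiomatized infinitary logics [3], and the resulting completeness for linearly ordered algebras [7, Theorems 5.5.14, 6.2.2];
4. Hölder's embedding theorem [9].

The algebraic content of the theorem is Proposition 2 below, and I do not claim its statement as new. It can be deduced from Bernau's representation theorem [2] and the Baire category theorem. It can also be deduced from Dedekind completion and Abbadini's theorem on countable quasi-equations [1, Theorem 7.4]. In the presence of a strong unit it has a classical proof through maximal ideals and Hölder's theorem, recently used for modal Abelian logic in [10]. Related choice-free representation theorems appear in [4].

### What is new

The main contribution is the proof in Sections 2 and 3. It neither uses nor reproves ingredients 1–4. It involves no prime theories, prime or maximal ideals, linearly ordered quotients, representation spaces or Zorn's lemma. Its only logical input is that formulas modulo a theory form a lattice-ordered group, a standard fact checked in the Appendix. The same argument covers all eight logics and settles the question about $\mathrm{Arch}$.

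Two ideas are borrowed from functional analysis. Seminorms that preserve joins of positive elements go back to Kakutani's $M$-spaces [11]. The operation $p\mapsto p^g$ in Step 3 comes from the proof of the Hahn–Banach theorem by minimal sublinear functionals (see [15]). The point here is that this operation also respects joins.

Section 4, which is not needed for Theorem 1, gives direct proofs of the finitary completeness theorems of [6] and of its count of extensions.

## 2. Constructing a real homomorphism

An *$\ell$-group* is an Abelian group with a translation-invariant lattice order. Translations preserve the order and negation reverses it, so
$$(x\vee y)+z=(x+z)\vee(y+z),\qquad x\wedge y=-((-x)\vee(-y)).$$
An $\ell$-group is *Archimedean* if, whenever $nx\le y$ for all $n\ge0$, we have $x\le0$.

**Proposition 2.** *Let $G$ be a countable Archimedean $\ell$-group, and let $a\in G$ with $a\not\le0$. There is an $\ell$-group homomorphism $h:G\to\mathbb R$ with $h(a)\ge1$.*

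*Proof.* Call $p:G\to\mathbb R$ a *gauge* if, for all $x,y\in G$ and all integers $m\ge1$,
$$p(x+y)\le p(x)+p(y),\qquad p(mx)=m\,p(x),\qquad p(x\vee y)=\max\{p(x),p(y)\}.$$
Gauges may take negative values. A gauge that is *odd*, meaning $p(-x)=-p(x)$ for all $x$, is a homomorphism. Indeed, the first condition applied to $-x,-y$ gives additivity, and the third gives preservation of meets. We construct a gauge and then make it odd.

**Step 1: adjoin fractions.** In every $\ell$-group, for $n\ge1$,
$$nx\le ny\iff x\le y,\qquad\qquad n(x\vee y)=nx\vee ny. \tag{1}$$
These are textbook facts, with the following proofs. If $nx\le0$, then $w=0\vee x\vee\dots\vee(n-1)x$ satisfies $w+x\le w$, so $x\le0$. This gives the first fact. Next, $n(x\vee y)$ is the join of the elements $z_i=ix+(n-i)y$ for $0\le i\le n$. Since $nz_i\le n(nx\vee ny)$, we have $z_i\le nx\vee ny$, which gives the second.

By (1), the formal fractions $x/n$, added and compared over common denominators, form a countable $\ell$-group containing $G$. It is Archimedean because any two of its elements lie in one copy $\frac1nG$ of $G$. So we may assume that $G$ is a vector space over $\mathbb Q$.

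**Step 2: find a gauge with $p(a)\ge1$.** List the elements $\ge0$ of $G$ as $b_0,b_1,\dots$, and put $s_0=0$. Given $s_k$ with $a\not\le s_k$, the Archimedean property provides $n_k\ge1$ with $n_k(a-s_k)\not\le b_k$. Put
$$s_{k+1}=s_k+b_k/n_k ,$$
so that $a\not\le s_{k+1}$. Define
$$p(x)=\inf\{r\in\mathbb Q_{>0}: x\le rs_k\text{ for some }k\}.$$
This is finite, since $x\le x\vee0=b_k\le n_ks_{k+1}$ for some $k$. Also $p(a)\ge1$, since $a\not\le s_k$ for every $k$. Clearly $p$ is monotone and $p(mx)=m\,p(x)$.

Let $r>p(x)$ and $r'>p(y)$ be rational. As $0=s_0\le s_1\le\cdots$, we have $x\le rs_k$ and $y\le r's_k$ for all large $k$. Hence
$$x+y\le(r+r')s_k,\qquad x\vee y\le\max\{r,r'\}\,s_k .$$
Together with monotonicity, this shows that $p$ is a gauge.

**Step 3: make it odd.** For any gauge $p$ and any $g\in G$, put
$$d_n(x)=p(x+ng)-n\,p(g)\qquad(n\ge1).$$
By subadditivity, $d_n(x)$ is non-increasing in $n$ and lies between $-p(-x)$ and $p(x)$. So it has a limit $p^g(x)$, the derivative of $p$ at $g$ in the direction $x$. We have
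$$-p(-x)\le p^g(x)\le p(x),\qquad p^g(\pm g)=\pm p(g), \tag{2}$$
where the equality holds because $p((n\pm1)g)=(n\pm1)p(g)$ for $n\ge2$. Letting $n\to\infty$ in
$$d_{2n}(x+y)\le d_n(x)+d_n(y),\qquad d_{mn}(mx)=m\,d_n(x),\qquad d_n(x\vee y)=\max\{d_n(x),d_n(y)\}$$
shows that $p^g$ is again a gauge.

Now list $G$ as $g_0=a,g_1,g_2,\dots$. Let $p_0$ be the gauge from Step 2, and let $p_{k+1}=(p_k)^{g_k}$. Then
$$p_j(\pm g_k)=\pm p_k(g_k)\qquad\text{for all }j>k .$$
For $j=k+1$ this is the equality in (2). It passes from $j$ to $j+1$ because the two bounds in (2) then coincide at $x=\pm g_k$. Thus the $p_j$ converge pointwise to an odd gauge $h$, and $h(a)=p_0(a)\ge1$. ∎

## 3. Proof of Theorem 1

Reading the table, the sign of $e(\mathsf f)$ lies in $S$ exactly when
$$e(\theta)\ge0\ \text{ in the axiom cases},\qquad e(\theta)<0\ \text{ in the rule cases}. \tag{3}$$

**Soundness.** Real evaluations satisfy the axioms of $\mathrm{Ab}$ and respect its two rules. They respect $\mathrm{Arch}$ and $\mathrm{Arch}^\vee$, because $e(\varphi)<0$ forces $e(\psi\to n\varphi)<0$ for large $n$. By (3), those with $e(\mathsf f)\in S$ respect the additional axiom or rule of $\mathrm L_S$.

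**Completeness.** The rule $\mathrm{Arch}$ is derivable from $\mathrm{Arch}^\vee$: weaken each premise to $(\psi\to n\varphi)\vee\varphi$, infer $\varphi\vee\varphi$, and then infer $\varphi$. So in every case the set $T$ of consequences of $\Gamma$ is closed under $\mathrm{Arch}$.

Identify $\alpha$ and $\beta$ when $\alpha\to\beta$ and $\beta\to\alpha$ both lie in $T$. As verified in the Appendix, the classes form a countable $\ell$-group $G_T$ in which the connectives have their intended meaning and
$$[\alpha]\ge0\iff\alpha\in T. \tag{4}$$
This group is Archimedean. Indeed, suppose $nx\le y$ for all $n$, and write $x=-[\alpha]$ and $y=-[\beta]$. Then every $\beta\to n\alpha$ lies in $T$, so $\alpha\in T$ and $x\le0$.

Given $\chi\notin T$, apply Proposition 2 to $a=-[\chi]$ and put $e(\alpha)=h([\alpha])$. This is a real evaluation that satisfies $T$ and has $e(\chi)<0$.

Now suppose $\varphi\notin T$. Taking $\chi=\varphi$ proves (a). For (b) there are two cases.

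- In the axiom cases, take $\chi=\varphi$. Then $e(\varphi)<0$, and $e(\theta)\ge0$ because $\theta\in T$.
- In the rule cases, take $\chi=\theta\vee\varphi$, which is not in $T$ because of the rule. Then $e(\varphi)<0$ and $e(\theta)<0$.

By (3), the sign of $e(\mathsf f)$ lies in $S$. Multiplying $e$ by a positive constant makes $e(\mathsf f)\in S$. ∎

## 4. Two companion results

The statements in this section are from [6]. We show that they too need no semilinearity theory.

### Finite sets of premises

The next lemma is classical, going back to Weinberg [16] and Khisamiev [12]. We include the standard linear programming argument (compare [8]). It uses distributivity of the lattice of an $\ell$-group, and Farkas' lemma [14, Chapter 7]: if a finite rational system $Ax\ge b$ has no rational solution, then some integer vector $y\ge0$ has $yA=0$ and $yb>0$.

**Lemma 3.** *If $\Gamma$ is finite and $\Gamma\nvdash\chi$ in $\mathrm{pAb}$, then some integer-valued evaluation satisfies $\Gamma$ but not $\chi$.*

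*Proof.* Suppose there is no such evaluation. Treat $\mathsf f$ as a variable, and let $\gamma$ be the meet of $\Gamma\cup\{\mathsf t\}$. By distributivity, there are integer linear forms $u_{ij},v_{kl}$ such that, in all $\ell$-groups,
$$\gamma=\bigvee_i\gamma_i,\quad\gamma_i=\bigwedge_j u_{ij},\qquad\chi=\bigwedge_k\chi_k,\quad\chi_k=\bigvee_l v_{kl}.$$
Fix $i,k$. The system $u_{ij}\ge0$, $-v_{kl}\ge1$ (over all $j,l$) has no rational solution, since we could clear denominators. Hence $\sum_l\mu_lv_{kl}=\sum_j\lambda_ju_{ij}$ for some integers $\lambda_j,\mu_l\ge0$ with $M=\sum_l\mu_l\ge1$. For $N\ge\sum_j\lambda_j$, every $\ell$-group therefore satisfies
$$M\chi_k\ge\sum_j\lambda_ju_{ij}\ge MN(\gamma_i\wedge0).$$
Choose one $N\ge1$ that works for all $i,k$. By (1), $\chi\ge\bigvee_iN(\gamma_i\wedge0)=N(\gamma\wedge0)$.

Let $T$ be the set of $\mathrm{pAb}$-consequences of $\Gamma$. In $G_T$ we have $[\gamma]\ge0$, so $[\chi]\ge0$. Thus $\chi\in T$, a contradiction. ∎

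**Corollary 4** ([6, Theorems 4.5, 5.5, 5.10]). *For finite $\Gamma$, Theorem 1(b) holds for $\mathrm L_S$ with no infinitary rule, and also with $\mathbb Q$ in place of $\mathbb R$.*

*Proof.* Soundness is as before. Suppose $\Gamma\nvdash\varphi$ in $\mathrm L_S$. In the axiom cases, apply Lemma 3 to $\Gamma\cup\{\theta\}$ and $\varphi$. In the rule cases, apply it to $\Gamma$ and $\theta\vee\varphi$. Then use (3) and rescale by a positive rational. ∎

Before rescaling, the countermodel lies in $\mathbb Z$, which embeds in every nontrivial $\ell$-group $A$. This also gives the completeness statements of [6] for $A$ with $\mathsf f$ ranging over the elements of the permitted signs. For soundness in the rule cases, $A$ should be assumed linearly ordered: in $\mathbb Z^2$, the values $\mathsf f=(-1,0)$ and $\varphi=(0,-1)$ refute the rule of $\mathrm{Lu}$.

### The number of extensions

**Proposition 5** ([6, Corollary 3.6]). *There are $2^{2^\omega}$ infinitary logics between the logic of $\mathbb R$ and the logic of $\mathbb Q$.*

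*Proof.* We use a version of the separating rules of [6]. For irrational $\delta$, let $R_\delta$ have conclusion $-x$ and premises $mx\to ny$ for $m/n<\delta$ and $ny\to mx$ for $m/n>\delta$. Here $m\in\mathbb Z$, $n\ge1$, and $x,y$ are variables. An evaluation refutes $R_\delta$ exactly when $e(x)>0$ and $e(y)=\delta\, e(x)$.

So $R_\delta$ holds in $\mathbb Q$. For irrational $\gamma$, it fails in $\mathbb Q+\mathbb Q\gamma$ exactly when $\delta$ is in the orbit of $\gamma$ under rational Möbius transformations. These orbits are countable, so there are $2^\omega$ of them.

For each union $U$ of orbits, take the logic of $\{\mathbb Q\}\cup\{\mathbb Q+\mathbb Q\gamma:\gamma\in U\}$. It lies in the required interval and refutes $R_\delta$ exactly for $\delta\in U$. This gives $2^{2^\omega}$ logics, the maximum possible in a countable language. None is finitary: each validates $\mathrm{Arch}$, whereas $\mathbb Q$ refutes that rule when only finitely many premises are kept. ∎

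## Appendix. The calculus and the group $G_T$

The rules of $\mathrm{Ab}$ are modus ponens and adjunction (from $\varphi,\psi$ infer $\varphi\wedge\psi$). Its axioms [6, Table 1] are listed below, where $\leftrightarrow$ stands for a pair of implications.

- (id) $\varphi\to\varphi$
- (sf) $(\varphi\to\psi)\to((\psi\to\chi)\to(\varphi\to\chi))$
- (e) $(\varphi\to(\psi\to\chi))\to(\psi\to(\varphi\to\chi))$
- (res) $(\varphi\to(\psi\to\chi))\leftrightarrow(\varphi\&\psi\to\chi)$
- (t) $\varphi\leftrightarrow(\mathsf t\to\varphi)$
- (rel) $((\varphi\to\psi)\to\psi)\to\varphi$
- ($\vee$) $\varphi\to\varphi\vee\psi$; $\ \psi\to\varphi\vee\psi$; $\ (\varphi\to\chi)\wedge(\psi\to\chi)\to(\varphi\vee\psi\to\chi)$
- ($\wedge$) $\varphi\wedge\psi\to\varphi$; $\ \varphi\wedge\psi\to\psi$; $\ (\chi\to\varphi)\wedge(\chi\to\psi)\to(\chi\to\varphi\wedge\psi)$

Under a real evaluation, the four upper and lower bound axioms are nonnegative, and all the others have value $0$.

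The following is the usual Lindenbaum–Tarski construction, which [6] also takes as its starting point. Let $T$ contain the axioms and be closed under the two rules. Write $\varphi\le\psi$ for $\varphi\to\psi\in T$. This is a preorder by (id) and (sf). By the lattice axioms and adjunction, $\vee$ and $\wedge$ give suprema and infima. By (res) and (e),
$$\varphi\&\psi\le\chi\iff\varphi\le\psi\to\chi\iff\psi\le\varphi\to\chi. \tag{5}$$
Hence $\&$ is monotone and commutative up to equivalence, and all connectives descend to the equivalence classes.

Both $(\varphi\&\psi)\&\chi\le\xi$ and $\varphi\&(\psi\&\chi)\le\xi$ are equivalent to $\varphi\le\psi\to(\chi\to\xi)$, so $\&$ is associative. By (t) and (5), its unit is $[\mathsf t]$. Axiom (t) also gives (4).

On classes, write $+$ for $\&$, $0$ for $[\mathsf t]$, and $-x$ for $x\to0$. By (rel) and (5), $(x\to y)\to y=x$. Taking $x=0$ gives $y\to y=0$, and taking $y=0$ gives $-(-x)=x$. By (res),
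$$-((-x)+x)=(-x)\to(-x)=0,$$
so $(-x)+x=-0=0$. Thus $G_T$ is an $\ell$-group, and (5) gives $x\to y=y-x$.
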